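\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\re}{\textup{Re}}
\newcommand{\im}{\textup{Im}}
\newcommand{\h}{\mathcal{H}_k}

\begin{document}
\baselineskip=17pt

\title{Short proofs for large sums of Hecke eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_f(x)$ be the sum of the normalized Hecke eigenvalues $\lambda_f(n)$, $n\leq x$, of a cuspidal eigenform $f$ of weight $k$ and level one. Lamzouri proved that $S_f(x)\gg x\log x$ until $\lambda_f$ first changes sign, that GRH forces $S_f(x)=o(x\log x)$ once $\log x/\log\log k\to\infty$, and that this range cannot be enlarged. We give simpler proofs of all three theorems. The first follows from a pointwise comparison of $\lambda_f$ with the divisor function, and the second from extracting the largest prime factor. For the third we replace high moments and a random model by one weighted average, which reduces to counting the divisors of a single integer. The last two results come out slightly stronger than before.
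\end{abstract}

\maketitle

\section{Introduction}

For an even integer $k\geq 12$, let $\h$ be the set of cuspidal Hecke eigenforms
$$f(z)=\sum_{n=1}^{\infty}\lambda_f(n)n^{(k-1)/2}e^{2\pi i nz},\qquad \lambda_f(1)=1,$$
of weight $k$ for $SL(2,\mathbb{Z})$. The numbers $\lambda_f(n)$ are real and obey the Hecke relations
\begin{equation}\label{Hecke}
\lambda_f(m)\lambda_f(n)=\sum_{d|(m,n)}\lambda_f\left(\frac{mn}{d^2}\right).
\end{equation}
By Deligne's theorem, $|\lambda_f(n)|$ is at most the number $\tau(n)$ of divisors of $n$. Thus $\lambda_f(p)=2\cos\theta_p$ with $\theta_p\in[0,\pi]$ for each prime $p$, and
\begin{equation}\label{Powers}
\lambda_f(p^a)=\frac{\sin((a+1)\theta_p)}{\sin\theta_p}=\sum_{j=0}^a\cos((a-2j)\theta_p).
\end{equation}

Deligne's bound shows that
$$S_f(x):=\sum_{n\leq x}\lambda_f(n)\ll x\log x.$$
Lamzouri \cite{La1} determined, under the generalized Riemann hypothesis (GRH), the range in which this estimate can be improved, as Granville and Soundararajan \cite{GrSo1} had done for character sums. Frechette, Gerbelli-Gauthier, Hamieh and Tanabe \cite{FGHT} later obtained cancellation for $x\geq k^{\varepsilon}$ from a weaker hypothesis on the zeros. The purpose of this paper is to prove the three theorems of \cite{La1} and their two corollaries more simply. We keep the numbering of that paper, and use none of its results.

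The first theorem says that there is no cancellation before the first sign change.

\begin{thm}\label{Signs}
There is an absolute constant $c_0>0$ with the following property. If $f\in\h$, $x\geq 2$, and $\lambda_f(n)\geq 0$ for every $n\leq x$, then $S_f(x)\geq c_0x\log x$.
\end{thm}

In \cite{La1} this is derived from a bound for the angles $\theta_p$, due to Kowalski, Lau, Soundararajan and Wu \cite{KLSW}, and from Hildebrand's theorem \cite{Hi} on mean values of non-negative multiplicative functions. We keep the first ingredient and remove the second. We observe that $\lambda_f(n)\geq\tau(n)/2$ for each $n\leq x$ having no prime power divisor above $x^{1/10}$, and such integers are easy to construct.

In the opposite direction, let $L(s,f)=\sum_{n\geq 1}\lambda_f(n)n^{-s}$ be the $L$-function of $f$.

\begin{cor}\label{GRH2}
If $f\in\h$ and $L(s,f)$ satisfies GRH, then $S_f(x)\ll x\log\log(kx)$ for all $x\geq 2$. In particular, $S_f(x)=o(x\log x)$ as $\log x/\log\log k\to\infty$.
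\end{cor}

Behind this bound is an approximation by friable integers. Write $P(n)$ for the largest prime dividing $n$, with $P(1)=1$, call $n$ \emph{$y$-friable} when $P(n)\leq y$, and put
$$\Psi(x,y;g):=\sum_{\substack{n\leq x\\ P(n)\leq y}}g(n).$$

\begin{thm}\label{GRH}
If $f\in\h$ and $L(s,f)$ satisfies GRH, then uniformly for $2\leq y\leq x$,
$$S_f(x)=\Psi(x,y;\lambda_f)+O\left(\frac{(\log y)\log(ky)}{\sqrt y}\,x\log x\right).$$
\end{thm}

Theorem 1.3 of \cite{La1} has $(\log y)^4\log k$ in the numerator and is restricted to $(\log k)^2(\log\log k)^8\leq y\leq x\leq k$, so it is contained in this statement. It was proved by comparing $L(s,f)$ with a truncated Euler product. We instead sum first over the largest prime factor of $n$. This device is not ours: Granville and Soundararajan use it for Dirichlet characters in \cite[Lemma 5.2]{GrSo2}.

The most substantial part of \cite{La1} is the unconditional proof that the range in Corollary \ref{GRH2} is optimal.

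\begin{cor}\label{Omega2}
Fix $A>1$, let $k$ be large and even, and put $x=(\log k)^A$. Then $S_f(x)\gg_A x\log x$ for at least $k^{1-1/\log\log k}$ forms $f\in\h$.
\end{cor}

We obtain it from the following precise lower bound.

\begin{thm}\label{Omega}
Fix $A>1$, let $k$ be large and even, and put $x=(\log k)^A$ and $y=\log k/\log\log k$. Then the inequality
\begin{equation}\label{Large}
S_f(x)\geq\left(1-\frac{5A}{\log\log k}\right)\Psi(x,y;\tau)
\end{equation}
holds for at least
$$k\exp\left(-9\,\frac{\log k\,\log\log\log k}{(\log\log k)^2}\right)\geq k^{1-1/\log\log k}$$
forms $f\in\h$.
\end{thm}

Theorem 1.5 of \cite{La1} asserts such a bound for $|S_f(x)|$, for $k^{1-1/\log\log k}$ forms, with relative error $O(1/\sqrt{\log\log k})$. The argument there passes from high moments of $S_f(x)$ to those of a Sato--Tate random model, and bounds the latter by conditioning on a rare event.

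Our proof averages $S_f(x)$ itself against the square of $\sum_{m|N}\lambda_f(m)$, for a suitable integer $N$. The point is that for each $y$-friable $n\leq x$, almost every divisor $m$ of $N$ satisfies $n|m$ and $mn|N$. For such $m$ the right side of \eqref{Hecke} has exactly $\tau(n)$ terms, and each is again indexed by a divisor of $N$. By orthogonality, the weighted mean of $\lambda_f(n)$ is then nearly $\tau(n)$.

This is an instance of Soundararajan's resonance method \cite{So}, which Hough \cite{Ho} and Munsch \cite{Mu} applied to character sums. As in \cite{Mu}, positivity lets us discard the integers that are not friable. Resonators supported on the divisors of one integer were used for the zeta function by Bondarenko and Seip \cite{BoSe} and by Yang \cite{Ya}. The exponents in our $N$ have the same shape as the degrees of the peak polynomials in Lamzouri's recent work \cite{La2} on the least negative eigenvalue.

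We shall twice use the elementary inequality
\begin{equation}\label{Product}
\prod_j(1-t_j)\geq 1-\sum_j t_j\qquad(0\leq t_j\leq 1).
\end{equation}

\section{Sums before the first sign change: proof of Theorem \ref{Signs}}

For a positive integer $r$, let $\mathcal{N}_r(x)$ be the set of $n\leq x$ all of whose prime power divisors are at most $x^{1/r}$. This set carries a positive proportion of the divisor sum.

\begin{lem}\label{Friable}
For fixed $r$ and large $x$ we have $\sum_{n\in\mathcal{N}_r(x)}\tau(n)\gg_r x\log x$.
\end{lem}

\begin{proof}
Let $q$ run over the products of $r$ distinct primes from $I=(x^{1/(r+1)},x^{1/(r+1/2)}]$. By Mertens' theorem $\sum_{p\in I}1/p$ tends to a positive limit, so
$$\sum_q\frac1q\geq\frac{1}{r!}\Bigg(\sum_{p\in I}\frac1p-\frac{r}{x^{1/(r+1)}}\Bigg)^r\gg_r 1.$$
Each $q$ satisfies $x^{1/(2r+1)}\leq x/q<x^{1/(r+1)}$. Hence every $m\leq x/q$ is smaller than all primes of $I$, and so the products $mq$ are distinct elements of $\mathcal{N}_r(x)$. Therefore
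$$\sum_{n\in\mathcal{N}_r(x)}\tau(n)\geq\sum_q\sum_{m\leq x/q}\tau(m)\gg_r\sum_q\frac{x\log x}{q}\gg_r x\log x,$$
as claimed.
\end{proof}

\begin{lem}\label{Pointwise}
Under the hypotheses of Theorem \ref{Signs}, we have $\lambda_f(n)\geq\tau(n)/2$ for all $n\in\mathcal{N}_{10}(x)$.
\end{lem}

\begin{proof}
We first bound the angles, following \cite{KLSW}. If $\theta_p>0$ and $b=\lfloor\pi/\theta_p\rfloor$, then $\lambda_f(p^b)<0$. Indeed, this value is $-2$ when $\theta_p=\pi$, and otherwise \eqref{Powers} applies with $\pi<(b+1)\theta_p<2\pi$. Hence $x<p^b\leq p^{\pi/\theta_p}$. So in all cases
$$\theta_p\leq\frac{\pi\log p}{\log x}.$$
Now let $p^a\leq x^{1/10}$. From \eqref{Powers}, $\cos t\geq 1-t^2/2$ and $\pi^2<10$, we get
$$\frac{\lambda_f(p^a)}{a+1}\geq 1-\frac{(a\theta_p)^2}{2}\geq 1-\frac{\pi^2}{2}\left(\frac{\log p^a}{\log x}\right)^2\geq 1-\frac{\log p^a}{2\log x}.$$
For $n\in\mathcal{N}_{10}(x)$ we multiply these inequalities over $p^a\|n$. By \eqref{Product}, this gives $\lambda_f(n)/\tau(n)\geq 1-\log n/(2\log x)\geq 1/2$.
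\end{proof}

\begin{proof}[Proof of Theorem \ref{Signs}]
All terms of $S_f(x)$ are non-negative. For large $x$ the two lemmas give $S_f(x)\geq\frac12\sum_{n\in\mathcal{N}_{10}(x)}\tau(n)\gg x\log x$. For bounded $x$ it is enough that $S_f(x)\geq\lambda_f(1)=1$.
\end{proof}

\section{Large sums by counting divisors: proofs of Theorem \ref{Omega} and Corollary \ref{Omega2}}

We need two standard facts about the positive weights
$$\omega_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}\langle f,f\rangle}=\frac{2\pi^2}{(k-1)L(1,\textup{Sym}^2f)},$$
both of which are also quoted in \cite{La1}. The first is Petersson's formula, in the form of \cite[Lemma 2.1]{RuSo}: for large $k$,
\begin{equation}\label{Petersson}
\sum_{f\in\h}\omega_f\lambda_f(m)\lambda_f(n)=\mathbf{1}_{m=n}+O(e^{-k})\qquad(mn\leq k^2/10^4).
\end{equation}
The second, needed only to remove the weights at the end, is the bound of Goldfeld, Hoffstein and Lieman \cite{GHL}
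\begin{equation}\label{Weight}
\omega_f\ll(\log k)/k.
\end{equation}

Let $A$, $x$, $y$ be as in Theorem \ref{Omega}, with $k$ large in terms of $A$. Put $\ell=\log\log k$ and
$$a_p=\left\lfloor\frac{\ell^2}{2\log p}\right\rfloor,\qquad N=\prod_{p\leq y}p^{a_p},\qquad R_f=\sum_{m|N}\lambda_f(m).$$
We have $p^{a_p}\leq e^{\ell^2/2}$ and $a_p+1\leq\ell^2$, while $\pi(y)\sim(\log k)/\ell^2$. Therefore
\begin{equation}\label{SizeN}
N\leq k^{1/2+o(1)}\qquad\text{and}\qquad\tau(N)\leq\exp\left((2+o(1))\frac{\log k\,\log\ell}{\ell^2}\right).
\end{equation}

\begin{pro}\label{Averages}
We have
\begin{align*}
\sum_{f\in\h}\omega_fR_f^2&=\tau(N)+O(e^{-k/2}),\\
\sum_{f\in\h}\omega_fR_f^2S_f(x)&\geq\left(1-\frac{4A}{\ell}\right)\tau(N)\Psi(x,y;\tau)+O(e^{-k/2}).
\end{align*}
\end{pro}

\begin{proof}
The first formula is immediate from \eqref{Petersson} and \eqref{SizeN}. For the second, \eqref{Hecke} gives
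$$R_f^2S_f(x)=\sum_{n\leq x}\ \sum_{m|N}\ \sum_{d|(m,n)}\ \sum_{m'|N}\lambda_f\left(\frac{mn}{d^2}\right)\lambda_f(m').$$
There are at most $x^2N^2$ terms, and \eqref{Petersson} applies to each since $xN^2\leq k^{1+o(1)}$. So the average equals $\sum_{n\leq x}T(n)+O(e^{-k/2})$, where $T(n)\geq 0$ is the number of pairs $(m,d)$ with
$$m|N,\qquad d|(m,n),\qquad (mn/d^2)\,|\,N.$$

Let $n\leq x$ be $y$-friable. Then $n^2|N$, because $n^2\leq e^{2A\ell}\leq e^{\ell^2/2}$. Every pair $(nh,d)$ with $h|(N/n^2)$ and $d|n$ is counted by $T(n)$, so $T(n)\geq\tau(n)\tau(N/n^2)$. Finally, \eqref{Product} and $a_p+1\geq\ell^2/(2\log p)$ give
$$\frac{\tau(N/n^2)}{\tau(N)}=\prod_{p^b\|n}\left(1-\frac{2b}{a_p+1}\right)\geq 1-\frac{4\log n}{\ell^2}\geq 1-\frac{4A}{\ell}.$$
Summing over these $n$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Omega}]
Let $V$ be the right side of \eqref{Large}, so that $0<V\leq x^2$, and let $B$ be the number of $f\in\h$ with $S_f(x)\geq V$. By Proposition \ref{Averages},
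$$\sum_{f\in\h}\omega_fR_f^2\,(S_f(x)-V)\geq\frac{A}{\ell}\,\tau(N)\Psi(x,y;\tau)+o(1)\geq 1,$$
since $\tau(N)\geq a_2+1\geq\ell^2/2$ and $\Psi(x,y;\tau)\geq 1$. At most $B$ terms on the left are positive. Deligne's bound gives $|R_f|\leq\tau(N)^2$ and $S_f(x)\leq x^2$, so each term is at most $\omega_f\tau(N)^4x^2$. By \eqref{Weight} and \eqref{SizeN} we conclude that
$$B\gg\frac{k}{\tau(N)^4x^2\log k}\geq k\exp\left(-(8+o(1))\frac{\log k\,\log\ell}{\ell^2}\right),$$
which gives the stated count for large $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Omega2}]
With $r=\lceil 2A\rceil$ we have $x^{1/r}\leq\sqrt{\log k}\leq y$. Hence $\Psi(x,y;\tau)\gg_A x\log x$ by Lemma \ref{Friable}, and we apply Theorem \ref{Omega}.
\end{proof}

\section{Extracting the largest prime factor: proofs of Theorem \ref{GRH} and Corollary \ref{GRH2}}

GRH enters only through a crude form of the conditional prime number theorem for $L(s,f)$. This is classical (a sharper form is \cite[Theorem 5.15]{IwKo}), but we include the short proof.

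\begin{lem}\label{Primes}
If $L(s,f)$ satisfies GRH, then $\sum_{p\leq w}\lambda_f(p)\ll\sqrt w\,(\log w)\log(kw)$ for $w\geq 2$.
\end{lem}

\begin{proof}
We may take $w\geq 3$. Write $-(L'/L)(s,f)=\sum_n\Lambda_f(n)n^{-s}$, where $\Lambda_f$ is supported on prime powers and $\Lambda_f(p^a)=2\cos(a\theta_p)\log p$. For $1/2<\re(s)\leq 2$, the usual expansion over the zeros $\rho$ of $L(s,f)$ reads
$$\frac{L'}{L}(s,f)=\sum_{|s-\rho|<1}\frac{1}{s-\rho}+O\big(\log(k+|s|)\big),$$
and the sum has $O(\log(k+|s|))$ terms \cite[Proposition 5.7]{IwKo}. Put $\eta=1/\log w$. On GRH it follows that $L'/L\ll(\log w)\log(kw)$ in the rectangle $1/2+\eta\leq\re(s)\leq 1+\eta$, $|\im(s)|\leq w$. We apply Perron's formula along the right side of this rectangle and move the path to the other three sides, on which $\int|w^s/s|\,|ds|\ll\sqrt w\log w$. This yields
$$\sum_{n\leq w}\Lambda_f(n)=-\frac{1}{2\pi i}\int_{1+\eta-iw}^{1+\eta+iw}\frac{L'}{L}(s,f)\frac{w^s}{s}\,ds+O\big((\log w)^2\big)\ll\sqrt w\,(\log w)^2\log(kw).$$
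The powers $p^a$ with $a\geq 2$ contribute $O(\sqrt w)$, and partial summation removes the factor $\log p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GRH}]
Put $M=x/y$ and $E=\sqrt y\,(\log y)\log(ky)$. Each $n\leq x$ with $P(n)>y$ is uniquely of the form $mp$ with $m\leq M$, $y<p\leq x/m$ and $p\geq P(m)$. Here $\lambda_f(mp)=\lambda_f(m)\lambda_f(p)$ unless $p=P(m)$, in which case $|\lambda_f(mp)|\leq 2\tau(m)$. Thus
$$S_f(x)-\Psi(x,y;\lambda_f)=\sum_{m\leq M}\Bigg(\lambda_f(m)\sum_{\max(y,P(m))<p\leq x/m}\lambda_f(p)+O(\tau(m))\Bigg).$$
For $w\geq y$ the bound in Lemma \ref{Primes} is $\ll E\cdot(w/y)^{3/4}$. The right side is therefore
$$\ll E\sum_{m\leq M}\tau(m)\left(\frac Mm\right)^{3/4}\ll EM\log(2M)\leq\frac{(\log y)\log(ky)}{\sqrt y}\,x\log x,$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{GRH2}]
The divisors of a $y$-friable integer are $y$-friable, so for any $y\geq 2$,
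$$|\Psi(x,y;\lambda_f)|\leq\Psi(x,y;\tau)\leq\sum_{P(d)\leq y}\frac xd=x\prod_{p\leq y}\left(1-\frac1p\right)^{-1}\ll x\log y.$$
Take $y=(\log(kx))^6$. Then $S_f(x)=\Psi(x,y;\lambda_f)+O(x)$, by Theorem \ref{GRH} if $y\leq x$ and trivially otherwise. Hence $S_f(x)\ll x\log\log(kx)$, which is $o(x\log x)$ when $\log x/\log\log k\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BoSe} A. Bondarenko and K. Seip, \emph{Note on the resonance method for the Riemann zeta function}, in: 50 Years with Hardy Spaces, Oper. Theory Adv. Appl. 261, Birkh\"auser, 2018, 121--139.

\bibitem{FGHT} C. Frechette, M. Gerbelli-Gauthier, A. Hamieh and N. Tanabe, \emph{Large sums of Fourier coefficients of cusp forms}, arXiv:2308.06311.

\bibitem{GHL} D. Goldfeld, J. Hoffstein and D. Lieman, \emph{An effective zero-free region}, appendix to J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. (2) 140 (1994), 161--181.

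\bibitem{GrSo1} A. Granville and K. Soundararajan, \emph{Large character sums}, J. Amer. Math. Soc. 14 (2001), 365--397.

\bibitem{GrSo2} A. Granville and K. Soundararajan, \emph{Large character sums: pretentious characters and the P\'olya--Vinogradov theorem}, J. Amer. Math. Soc. 20 (2007), 357--384.

\bibitem{Hi} A. Hildebrand, \emph{Quantitative mean value theorems for nonnegative multiplicative functions II}, Acta Arith. 48 (1987), 209--260.

\bibitem{Ho} B. Hough, \emph{The resonance method for large character sums}, Mathematika 59 (2013), 87--118.

\bibitem{IwKo} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{KLSW} E. Kowalski, Y.-K. Lau, K. Soundararajan and J. Wu, \emph{On modular signs}, Math. Proc. Cambridge Philos. Soc. 149 (2010), 389--411.

\bibitem{La1} Y. Lamzouri, \emph{Large sums of Hecke eigenvalues of holomorphic cusp forms}, arXiv:1703.10582.

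\bibitem{La2} Y. Lamzouri, \emph{An omega result for the least negative Hecke eigenvalue}, arXiv:2602.08985.

\bibitem{Mu} M. Munsch, \emph{The maximum size of short character sums}, arXiv:1805.07163.

\bibitem{RuSo} Z. Rudnick and K. Soundararajan, \emph{Lower bounds for moments of $L$-functions: symplectic and orthogonal examples}, Proc. Sympos. Pure Math. 75, Amer. Math. Soc., 2006, 293--303.

\bibitem{So} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. 342 (2008), 467--486.

\bibitem{Ya} D. Yang, \emph{Extreme values of derivatives of zeta and $L$-functions}, arXiv:2204.13826.

\end{thebibliography}

\end{document}
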